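\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\Omega}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\adj}{\operatorname{adj}}

\title{\bf The classification of orthogonal complex structures over $\rr^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This work classifies all orthogonal complex structures on $\rr^8$, with no assumption at infinity. Besides the warped structures there is exactly one further family, built from paraboloids in $\cc^4$, whose members preserve no splitting of $\rr^8$. The classification remains valid after removing a closed set of zero length or a $C^1$ curve. It implies that every orthogonal complex structure on $\rr^8$ is biholomorphic to $\cc^4$, while $\rr^{10}$ carries infinitely many that are not Stein.
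\end{abstract}


\section{Introduction}\label{sec:introduction}

An Orthogonal Complex Structure (OCS) on an open subset of $\rr^{2n}$ is an integrable almost-complex structure compatible with the Euclidean metric. The notion is conformally invariant, and a basic problem is to find all OCSs on $\rr^{2n}\setminus\Lambda$ when $\Lambda$ is empty or small. In four dimensions, Wood~\cite{wood} showed that every OCS on $\rr^4$ is constant. Salamon and Viaclovsky~\cite{sv} proved that an OCS is conformally constant when $\Lambda$ has zero length, and they classified the further structures that appear when $\Lambda$ is a line or a circle. Quaternionic slice regular functions then gave access to the complement of a parabola~\cite{gss}.

Much less is known in higher dimensions. Baird and Wood~\cite{bw} found nonconstant OCSs on $\rr^{2n}$ for all $n\geq3$. Borisov, Salamon and Viaclovsky~\cite{bsv} proved that the OCSs of finite energy on $\rr^6$ are warped products, and they left the higher-dimensional classification open even under that assumption. The periodic case has been settled: all OCSs on flat tori are warped, by~\cite{kyz} in dimension six and by~\cite{wyz} in general. Ghiloni, Perotti and Stoppato~\cite{gps} approached dimension eight through octonionic slice regular functions. These produce orthogonal almost-complex structures on dense open subsets of $\rr^8$, but the resulting structures are in general not integrable.

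The present work solves the classification problem on $\rr^8$. Let $\Lambda\subset S^8$ be a closed set of zero length, a $C^1$ curve or, more generally, a thin set in the sense of Definition~\ref{def:thin}. Theorem~\ref{thm:main} states that every OCS on $S^8\setminus\Lambda$ extends to the complement $\rr^8$ of a single point, where it belongs to exactly one of two explicit families.
\begin{itemize}
\item The \emph{warped} structures preserve a splitting $\rr^8=\rr^6\times\cc$. They depend on an entire null curve in $\cc^6$ and on a holomorphic map $\cc^2\to\pp^1$.
\item The \emph{paraboloidal} structures depend on a paraboloid in $\cc^4$ and on a nonconstant meromorphic function on $\cc$. They preserve no nontrivial proper subspace of $\rr^8$.
\end{itemize}
The second family contains structures with rational coefficients, so the picture suggested by~\cite{bsv,kyz,wyz} breaks down in dimension eight. We also deduce that every OCS on $\rr^{2n}$ is biholomorphic to $\cc^n$ if $n\leq4$, and that this fails for each $n\geq5$.

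Several ingredients come from earlier work. The twistor setting is that of~\cite{sv,bsv}. Compact curves are excluded by the homological argument that LeBrun~\cite{lebrun} used for $S^6$. The simplest vector field behind a paraboloidal structure is known in affine algebraic geometry: up to a factor, it is a quasi-translation written down by de Bondt~\cite[\S4]{debondt}, closely related to van den Essen's map with nilpotent Jacobian and linearly independent components~\cite{essen}. Wang and Yan~\cite{wangyan} recently gave a normal form of the same kind for polynomial maps in three variables with nilpotent Jacobian. Theorem~\ref{thm:lines} below is a holomorphic relative of their result, with different hypotheses, and its proof does not use it. The examples in dimension ten are based on a group action due to Winkelmann~\cite{winkelmann}.

The sections are arranged as follows.

Section~\ref{sec:preliminaries} recalls the twistor correspondence, which turns an OCS into a family of linear spaces, its leaves, in a complex quadric. It also introduces thin sets.

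Section~\ref{sec:families} constructs the two families and establishes their properties.

Section~\ref{sec:counting} proves that exactly one leaf passes through almost every point of the quadric.

Section~\ref{sec:lines} classifies the holomorphic foliations of $\cc^4$ by straight lines whose directions span $\cc^4$.

Section~\ref{sec:classification} proves the classification theorem.

Section~\ref{sec:consequences} draws consequences for the octonionic structure of~\cite{gps} and for the complex manifolds defined by OCSs.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{The twistor correspondence}

The material in this subsection is standard, see~\cite[\S\S2--4]{bsv} and~\cite[\S2]{bw}. All almost-complex structures are assumed to be of class $C^1$.

Let $\langle\,,\rangle$ be the complex bilinear extension of the Euclidean scalar product to $V:=\cc^{2n}$. A constant OCS $\J_0$ is determined by its $(-i)$-eigenspace $\{v+i\J_0v\,|\,v\in\rr^{2n}\}$. This identifies constant OCSs with maximal isotropic subspaces of $V$. These subspaces form two families, one for each orientation, and two members of the same family meet in a subspace whose dimension is congruent to $n$ modulo $2$. We write $Z_n$ for the family that corresponds to the structure under consideration. It is a projective manifold.

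The sphere $S^{2n}$ is the set of real points of the quadric $Q\subset\pp^{2n+1}$ defined by a real bilinear form of signature $(2n+1,1)$, also denoted by $\langle\,,\rangle$. We use the same letter for a point of $Q$ and for a vector representing it. For $k\in S^{2n}$ and $q\in Q$, we set
\[\C_k:=\{q'\in Q\,|\,\langle q',k\rangle=0\}\,,\qquad S_q:=\{k'\in S^{2n}\,|\,\langle q,k'\rangle=0\}\,.\]
We call $\C_k$ the \emph{light cone} of $k$. Its only real point is $k$. Choosing a point $\infty\in S^{2n}$ identifies $S^{2n}\setminus\{\infty\}$ with $\rr^{2n}$ and $Q\setminus\C_\infty$ with $V$. In this chart $\C_k$ has equation $\langle q-k,q-k\rangle=0$. For $q=a+ib\in V$ with $b\neq0$, the set $S_q$ is the round sphere of center $a$ and radius $|b|$ in the hyperplane $a+b^\perp$.

Each element of $Z_{n+1}$ is a projective $n$-space contained in $Q$, and it has exactly one real point. This defines the twistor fibration $\pi:Z_{n+1}\to S^{2n}$. The fiber over $x\in\rr^{2n}$ consists of the closures of the affine spaces $x+P$ with $P\in Z_n$.

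An orthogonal almost-complex structure $\J$ on a domain $\OO\subseteq S^{2n}$ is thus a section $x\mapsto\ell_x$ of $\pi$. We call $\ell_x$ the \emph{leaf} of $x$. We write $W_x\subset\cc^{2n+2}$ for the corresponding maximal isotropic subspace and, when $x\neq\infty$,
\[L_x:=\ell_x\cap V=x+P(x)\,,\]
where $P(x)$ is the $(-i)$-eigenspace of $\J_x$. Since $W_x^\perp=W_x$, the leaf $\ell_x$ lies in $\C_k$ only if $k=x$. For $x,a,b\in\rr^{2n}$,
\begin{equation}\label{eq:incidence}
a+ib\in L_x\iff x=a+\J_xb\,.
\end{equation}

The structure $\J$ is integrable if, and only if, the image $X$ of the section is a complex submanifold of $Z_{n+1}$. In this case the section is a biholomorphism $(\OO,\J)\to X$, by which we identify the two manifolds, and $\J$ is real analytic. On $\rr^{2n}$, an equivalent condition is
\begin{equation}\label{eq:integrability}
\partial_vP(x)=0\quad\text{for all }x\text{ and all }v\in P(x)\,.
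\end{equation}
Here $\partial_v$ is the directional derivative, extended complex linearly in $v$ and computed in holomorphic charts of $Z_n$.

\begin{remark}\label{rmk:foliation}
Let $P:V\to Z_n$ be a holomorphic map that is constant on each affine space $q+P(q)$. By~\eqref{eq:integrability}, it defines an OCS $\J$ on $\rr^{2n}$. Every holomorphic map on $V$ that is constant on these affine spaces restricts to a holomorphic map on $(\rr^{2n},\J)$.
\end{remark}

In dimension eight we will use triality, in the following form.

\begin{lemma}\label{lem:triality}
Suppose that any two members of a set $\mathcal P\subseteq Z_4$ intersect nontrivially. Then either all members of $\mathcal P$ contain a common nonzero vector, or they all meet a fixed maximal isotropic subspace $B\subset\cc^8$ in dimension $3$.
\end{lemma}

\begin{proof}
The spinor embedding identifies $Z_4$ with a smooth quadric in $\pp^7$. Two subspaces intersect nontrivially exactly when their spinors are orthogonal. Hence the span of $\mathcal P$ lies in this quadric, and so in one of its linear $3$-spaces. The two families of such $3$-spaces are given by the two conditions in the statement, see~\cite[Chapters III and IV]{chevalley} and~\cite[\S2.3]{bsv}.
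\end{proof}

\subsection{Thin sets and light cones}

Let $\HH^s$ denote the $s$-dimensional Hausdorff measure. We will often use the fact that a closed $\HH^{m-1}$-null set does not disconnect a connected $m$-manifold.

\begin{definition}\label{def:thin}
A nonempty closed set $\Lambda\subset S^8$ is \emph{thin} if $\HH^2(\Lambda)=0$ and there is a closed subset $\Lambda_0\subseteq\Lambda$ such that $\check H^1(\Lambda_0;\zz)=0$ and $\Lambda\setminus\Lambda_0$ is a (possibly empty) $C^1$ submanifold of dimension $1$.
\end{definition}

Nonempty closed sets with $\HH^1(\Lambda)=0$ are thin, because they are totally disconnected. So are all arcs with $\HH^2(\Lambda)=0$ and all compact sets that are $C^1$ curves away from finitely many points. In particular, the closures in $S^8$ of a line, a circle or a parabola are thin.

The next lemma will be used repeatedly.

\begin{lemma}\label{lem:cones}
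Let $A\subset S^{2n}$ be a $\sigma$-compact set with $\HH^2(A)=0$. Let $M$ be a connected complex manifold and let $f:M\to Q$ be holomorphic. Then either $f(M)\subseteq\C_k$ for some $k\in A$, or $f^{-1}(\bigcup_{k\in A}\C_k)$ has measure zero in $M$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. We work in a coordinate ball of $M$, lifting $f$ holomorphically and $S^{2n}$ smoothly to $\cc^{2n+2}$. Set $F(z,k):=\langle f(z),k\rangle$. For $k\in A$, the function $F(\cdot,k)$ does not vanish identically. So, if $F(z,k)=0$, there are a multi-index $\beta$ and an index $j$ such that $\partial_z^\beta F=0\neq\partial_{z_j}\partial_z^\beta F$ at $(z,k)$. Near this point, the zero set of $\partial^\beta_zF$ is a smooth graph $z_j=\varphi(\hat z,k)$, where $\hat z$ collects the other coordinates. Countably many such graphs cover all the zeros of $F$ with $k\in A$. For fixed $\hat z$, the image of $A$ under $\varphi(\hat z,\cdot)$ is a null subset of $\cc$. Fubini's theorem concludes the proof.
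\end{proof}

In particular, if an irreducible analytic set is mapped holomorphically into $\bigcup_{k\in A}\C_k$, then it is mapped into a single light cone. It suffices to apply the lemma to its regular part.


\section{Two families of orthogonal complex structures}\label{sec:families}

This section describes the structures that occur in the classification. The first family is an iterated form of the warped products of~\cite{bsv}.

\begin{definition}
Choose an isometric identification $\rr^8=\rr^6\times\cc$, with coordinates $(x',t)$. Let $\kappa:\cc\to\cc^6\setminus\{0\}$ and $G:\cc^2\to Z_3$ be holomorphic maps with $\kappa(t)\in G(t,s)$ for all $t,s$. Let $\J_{(x',t)}$ be the direct sum of the constant OCS
\[G\big(t,\langle\kappa(t),x'\rangle\big)\]
on $\rr^6$ and of multiplication by $i$ on $\cc$. We call $\J$ a \emph{warped} structure.
\end{definition}

The elements of $Z_3$ that contain a given null vector form a projective line. Hence, for a given null curve $\kappa$, the choice of $G$ amounts to that of a holomorphic map $\cc^2\to\pp^1$. The functions $t$ and $s:=\langle\kappa(t),x'\rangle$ extend holomorphically to $V$ and are constant on the leaves, because $G(t,s)$ is isotropic and contains $\kappa(t)$. By Remark~\ref{rmk:foliation}, $\J$ is an OCS.

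The second family comes from a different construction. We regard points of $\pp^{m-1}$ as lines in $\cc^m$, and use the same letter for a line and for a vector spanning it.

\begin{definition}
A \emph{line foliation} of $\cc^m$ is a holomorphic map $\xi:\cc^m\to\pp^{m-1}$ that is constant on each line $\eta+\cc\,\xi(\eta)$. We associate to it the orthogonal almost-complex structure
\[\J^\xi_\eta:=i\,(1-2\pr_{\xi(\eta)})\,,\]
where $\pr$ denotes Hermitian orthogonal projection.
\end{definition}

Write the complexification of $\cc^m=\rr^{2m}$ as $V=\{(\eta,\theta)\in\cc^m\times\cc^m\}$. The quadratic form is $\eta\cdot\theta=\sum\eta_j\theta_j$ and the real points are given by $\theta=\bar\eta$. The $(-i)$-eigenspace of $\J^\xi$ is
\begin{equation}\label{eq:Pxi}
P=\cc\,\xi\times\{\theta\,|\,\theta\cdot\xi=0\}\,.
\end{equation}
By Remark~\ref{rmk:foliation}, $\J^\xi$ is an OCS.

\begin{definition}
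Choose an isometric identification $\rr^8=\cc^4$ and complex affine coordinates $(y,z)\in\cc^3\times\cc$ on it, not necessarily unitary. Let $h$ be a nondegenerate symmetric bilinear form on $\cc^3$. Let $\gamma:\cc\to\cc^3\setminus\{0\}$ be a holomorphic map with $h(\gamma,\gamma)=0$ whose projection to $\pp^2$ is nonconstant. Set
\begin{equation}\label{eq:paraboloid}
u:=z-h(y,y)\,,\qquad\xi(y,z):=\big(\gamma(u),\,2h(\gamma(u),y)\big)\,.
\end{equation}
We call both $\xi$ and $\J^\xi$ \emph{paraboloidal}.
\end{definition}

The functions $u$ and $h(\gamma(u),y)$ are constant along the line through $(y,z)$ with direction $\xi(y,z)$. So $\xi$ is a line foliation, whose lines rule the paraboloids $u=\mathrm{const}$. The values of $\xi$ span $\cc^4$, because those of $\gamma$ span $\cc^3$ and $y$ varies freely on each paraboloid. Up to scale, $\gamma$ is a nonconstant holomorphic map from $\cc$ to a conic, that is, a meromorphic function.

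\begin{example}
Let $u=\eta_4-\eta_2^2+\eta_1\eta_3$ and
\[\xi=(1,\ u,\ u^2,\ 2u\eta_2-\eta_3-u^2\eta_1)\,.\]
Then $\J^\xi$ is a paraboloidal OCS whose coefficients are rational functions on $\rr^8$. Up to renaming the variables, $u\,\xi$ is the vector field of~\cite[\S4]{debondt}.
\end{example}

The two families are disjoint, for the following reason.

\begin{proposition}\label{prop:irreducible}
Let $\J=\J^\xi$ be paraboloidal. The only real subspaces of $\rr^8$ that are invariant under all the maps $\J_\eta$ are $\{0\}$ and $\rr^8$.
\end{proposition}

\begin{proof}
Let $E$ be invariant. If $\xi,\xi'$ are distinct values of the foliation, taken at $\eta,\eta'$, then $(\J_\eta-\J_{\eta'})^2=-4(\pr_\xi-\pr_{\xi'})^2$ is a nonzero real multiple of the projection onto the plane spanned by $\xi$ and $\xi'$. So this projection preserves $E$. Given $\xi$, choose two further values $\xi',\xi''$ such that the three are linearly independent. The powers of the product of the projections onto the planes $\cc\xi+\cc\xi'$ and $\cc\xi+\cc\xi''$ converge to $\pr_\xi$. Hence $E$ is invariant under $\pr_\xi$ and under $i=\J_\eta(1-2\pr_\xi)$.

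Thus $E$ is a complex subspace, and each value of $\xi$ lies in $E$ or in $E^\perp$. By connectedness, the same alternative holds for all values. Since they span $\cc^4$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:biholomorphic}
If $\J$ is warped or paraboloidal, then $(\rr^8,\J)$ is biholomorphic to $\cc^4$.
\end{proposition}

\begin{proof}
If $\J$ is warped, consider the map $(x',t)\mapsto(t,s,x'\bmod G(t,s))$. It is holomorphic by Remark~\ref{rmk:foliation}. Since $\rr^6\to\cc^6/G(t,s)$ is a real isomorphism, it is a bijection onto
\[\{(t,s,v)\,|\,v\in\cc^6/G(t,s),\ \langle\kappa(t),v\rangle=s\}\,.\]
This is a holomorphic affine bundle of rank $2$ over $\cc^2$. It is trivial by Cartan's Theorem B and the Oka--Grauert principle.

If $\J$ is paraboloidal, choose linear forms $l_1(u),l_2(u)$ on $\cc^3$ that depend holomorphically on $u\in\cc$ and form a basis of the annihilator of $\gamma(u)$. The functions $u$, $l_1(u)y$ and $l_2(u)y$ parametrize the lines of the foliation bijectively by $\cc^3$. Now write the vector $\xi$ of~\eqref{eq:paraboloid} in unitary coordinates $\eta$. The function $\bar\eta\cdot\xi$ maps each line bijectively onto $\cc$. All four functions are holomorphic by Remark~\ref{rmk:foliation}, so they define a biholomorphism onto $\cc^4$.
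\end{proof}


\section{Counting the leaves through a point}\label{sec:counting}

This section studies how the leaves of an OCS fill the quadric $Q$. Throughout, $n\geq3$, the set $\Lambda\subset S^{2n}$ is nonempty and closed with $\HH^2(\Lambda)=0$, and $\J$ is an OCS on $\OO:=S^{2n}\setminus\Lambda$. We choose the point $\infty$ in $\Lambda$ and set
\[Y:=\{(x,q)\in X\times Q\,|\,q\in\ell_x\}\,,\qquad\Sigma:=\bigcup_{k\in\Lambda}\C_k\,,\qquad U:=Q\setminus\Sigma\,.\]
The manifold $Y$ is a holomorphic $\pp^n$-bundle over $X$, so it has the same dimension as $Q$. Let $e:Y\to Q$ be the second projection. The set $U$ is open, contains $\OO$ and is dense by Lemma~\ref{lem:cones}. It consists of the points $q$ with $S_q\subset\OO$.

By~\eqref{eq:incidence}, $e^{-1}(V)$ is diffeomorphic to $\OO\times\rr^{2n}$ in such a way that
\begin{equation}\label{eq:realform}
e(x,b)=x-\J_xb+ib\,.
\end{equation}

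\begin{lemma}\label{lem:degree}
Over $U$, the map $e$ is proper and has finite fibers. The number $d(q)$ of preimages of $q\in U$, counted with multiplicity, is locally constant and equals $1$ on $\OO$.
\end{lemma}

\begin{proof}
If $q\in\ell\in Z_{n+1}$, then $\pi(\ell)\in S_q$. So the elements of $Z_{n+1}$ that meet a given compact subset of $U$ form a compact subset of $\pi^{-1}(\OO)$. Since $X$ is closed in $\pi^{-1}(\OO)$, properness follows.

The topological dimension of $\Lambda$ is at most $1$, see~\cite[Chapter VII]{hw}. By Alexander duality, $H_2(X;\zz)\simeq\check H^{2n-3}(\Lambda;\zz)=0$. A compact complex curve in the projective manifold $Z_{n+1}$ is not null-homologous, so $X$ contains none. Each fiber of $e$ over $U$ is a compact analytic subset of $X$, hence projective, hence finite.

Therefore $e$ is a finite branched covering, possibly empty, over each component of $U$. A point $x\in\OO$ lies only on its own leaf, and the differential of~\eqref{eq:realform} is invertible at $b=0$. Thus $d(x)=1$.
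\end{proof}

If $\Lambda=\{\infty\}$, then $U=V$ is connected and $d\equiv1$. In general $U$ may be disconnected, and we need a formula for $d$. For $q=a+ib$ with $b\neq0$, we orient the hyperplane $b^\perp$ by its normal $b$ and we orient $S_q$ as the boundary of a ball in $a+b^\perp$.

\begin{lemma}\label{lem:lefschetz}
Let $n=4$. There is a class $\alpha\in H^6(\OO;\zz)$ such that
\[d(q)=1+\alpha(S_q)\]
for all $q\in U\setminus\rr^8$. Moreover, $|\alpha(S_q)|\leq1$.
\end{lemma}

\begin{proof}
For $b\neq0$, the formula $x\mapsto\J_xb/|b|$ maps $\OO$ to the unit sphere of $b^\perp$. Let $\alpha$ be the pull-back of the orientation class. It does not depend on $b$, because $\rr^8\setminus\{0\}$ is connected.

Let $q=a+ib\in U\setminus\rr^8$. The map $g(x):=a+\J_xb$ sends $\OO$ into $S_q$, and its restriction to $S_q$ has degree $\alpha(S_q)$. By~\eqref{eq:incidence}, its fixed points correspond to the leaves through $q$. Both sides of the desired formula are locally constant, so we may assume that $q$ is a regular value of $e$.

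The real Jacobian determinant of~\eqref{eq:realform} is $\det(1-dg_x)$. It equals $1$ at $b=0$ and does not change sign, because $e$ is holomorphic. At a fixed point it is therefore positive. There $dg_x$ takes values in $T_xS_q$, so the determinant is unchanged if we restrict $1-dg_x$ to $T_xS_q$. Hence every fixed point of $g_{|_{S_q}}$ has index $1$, and the Lefschetz formula on $S^6$ gives $d(q)=1+\alpha(S_q)$.

Finally, $S_{\bar q}$ is $S_q$ with the opposite orientation. Thus both $1+\alpha(S_q)$ and $1-\alpha(S_q)$ are nonnegative.
\end{proof}

We can now exclude the values $d=0$ and $d=2$.

\begin{theorem}\label{thm:degreeone}
If $n=4$ and $\Lambda$ is thin, then $d\equiv1$.
\end{theorem}

\begin{proof}
Suppose not, so that $\alpha\neq0$. By Alexander duality, $H_6(S^8\setminus\Lambda_0;\zz)=0$. By the Thom isomorphism, $H_6(\OO;\zz)$ is then generated by the small normal spheres of the components of $\Lambda\setminus\Lambda_0$. So there is an open arc $I\subset(\Lambda\setminus\Lambda_0)\cap\rr^8$ on whose normal spheres $\alpha$ takes a value $m\neq0$.

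Let $K\subset Y$ be the set of points that are not isolated in their fiber under $e$. It is analytic by the Cartan--Remmert semicontinuity theorem~\cite[Chapter 3]{fischer}, and $e(K)\subseteq\Sigma$ by Lemma~\ref{lem:degree}. By Lemma~\ref{lem:cones}, there is a countable set $\Lambda'\subseteq\Lambda$ such that each irreducible component of $K$ is mapped into the light cone of a point of $\Lambda'$. Fix two distinct points $k,k'\in I\setminus\Lambda'$. The set $M:=\C_k\cap\C_{k'}$ is a smooth quadric of dimension $6$ without real points.

We claim that $M$ lies in the closure of $U_0:=\{q\in U\,|\,d(q)=0\}$. The only light cones containing $M$ are $\C_k$ and $\C_{k'}$. By Lemma~\ref{lem:cones}, almost every $q\in M$ satisfies
\[S_q\cap\Lambda=\{k,k'\}\,.\]
Lift $I$ to a $C^1$ arc of null vectors, with velocities $v$ at $k$ and $v'$ at $k'$. Neither velocity lies in the span of $k,k'$. So almost every $q\in M$ also has $\lambda:=\langle q,v\rangle\neq0$ and $\lambda':=\langle q,v'\rangle\neq0$. It suffices to prove the claim for such a point $q$.

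Choose a smooth family of null vectors $q(\sigma,\sigma')$, for small real $\sigma,\sigma'$, with
\[q(0,0)=q\,,\qquad\langle q(\sigma,\sigma'),k\rangle=i\sigma\lambda\,,\qquad\langle q(\sigma,\sigma'),k'\rangle=i\sigma'\lambda'\,.\]
If $k(r)$ parametrizes $I$ near $k=k(0)$, then $\langle q(\sigma,\sigma'),k(r)\rangle=\lambda\,(i\sigma+r(1+o(1)))$ as $r,\sigma,\sigma'\to0$. Hence the sphere $S_{q(\sigma,\sigma')}$ meets $\Lambda$ near $k$ exactly when $\sigma=0$, and it crosses $I$ transversally as $\sigma$ changes sign. The same holds for $k'$ and $\sigma'$, and the sphere meets $\Lambda$ nowhere else. The values of $\alpha(S_{q(\sigma,\sigma')})$ on the four open quadrants are therefore
\[\alpha_0\,,\quad\alpha_0+\delta\,,\quad\alpha_0+\delta'\,,\quad\alpha_0+\delta+\delta'\,,\qquad\text{with }\delta,\delta'\in\{\pm m\}\,.\]
The largest and the smallest differ by $2|m|\geq2$. By Lemma~\ref{lem:lefschetz}, the smallest is $-1$, so $d=0$ on one quadrant. The claim is proven.

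The map $e$ is open at each point of $Y\setminus K$, and its image misses $U_0$. Thus the claim yields $e^{-1}(M)\subseteq K$. The only null lines in the span of $k,k'$ are $k$ and $k'$, so this span meets no $W_x$ nontrivially. Hence $e^{-1}(M)$ is a $\pp^2$-bundle over $X$. Being irreducible, it is mapped into $\C_{k''}$ for some $k''\in\Lambda'$. This means that, as a linear form on each $W_x$, the vector $k''$ is a combination of $k$ and $k'$.

Consequently, each $W_x=W_x^\perp$ meets the complex span $E$ of $k,k',k''$ nontrivially. The space $E$ has signature $(2,1)$, so $W_x\cap E$ is a line. We obtain a holomorphic map $\tau$ from $X$ to the smooth conic $Q\cap\pp(E)$, with $\tau(x)\in\ell_x$. Its fibers have positive dimension, whence $\tau(X)\subseteq\Sigma$ by Lemma~\ref{lem:degree}. By Lemma~\ref{lem:cones}, $\tau(X)$ lies in a single light cone. No light cone contains the conic, because $E^\perp$ is positive definite. So $\tau$ is a constant $q_0$ and $\OO\subseteq S_{q_0}$, which is absurd.
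\end{proof}

\begin{corollary}\label{cor:critical}
Let $n=4$ and let $\Lambda$ be thin.
\begin{enumerate}
\item The divisor of the Jacobian of $e$ is a finite sum $\sum_jm_j\,e^{-1}(\C_{k_j})$, with distinct $k_j\in\Lambda$ and $m_j>0$.
\item If no $k_j$ differs from $\infty$, then the affine leaves $L_x$ are pairwise disjoint.
\item There is $k\in\Lambda$ such that $\ell_x\cap\ell_y\subseteq\C_k$ for all $(x,y)$ in a dense open subset of $X\times X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:degreeone}, $e$ is a biholomorphism over $U$.
\begin{enumerate}
\item Each irreducible component of the divisor is mapped into $\Sigma$, hence into a light cone $\C_k$ with $k\in\Lambda$. The set $e^{-1}(\C_k)$ meets every leaf in a hyperplane. It is an irreducible hypersurface, so it coincides with the component. There are finitely many components, because they all meet a given compact leaf.
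\item The map $e$ is open on $e^{-1}(V)$. If two distinct points had the same image, then disjoint neighborhoods of them would have a common image point in the dense set $U$, which is impossible.
\item The dimension of $W_x\cap W_y$ is odd. It is minimal on the complement of a proper analytic subset of $X\times X$, which contains the diagonal. Over this connected open set, the intersections $\ell_x\cap\ell_y$ form a bundle of nonempty projective spaces. Its total space is mapped into $\Sigma$, and Lemma~\ref{lem:cones} applies.\qedhere
\end{enumerate}
\end{proof}


\section{Foliations of $\cc^4$ by straight lines}\label{sec:lines}

In this section we characterize the paraboloidal foliations. A linear subspace of $\cc^4$ is identified with the corresponding projective subspace of $\pp^3$. Two affine planes in $\cc^4$ can be disjoint only if their directions, which are lines in $\pp^3$, meet. Recall also that pairwise meeting lines in $\pp^3$ either lie in one plane or pass through one point.

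A smooth conic in $\cc^2$ will be called a \emph{parabola} or a \emph{hyperbola} according to whether it has one or two points at infinity.

\begin{lemma}\label{lem:conics}
Two disjoint parabolas in $\cc^2$ have the same point at infinity. Two disjoint hyperbolas have a common asymptote.
\end{lemma}

\begin{proof}
Let $f,f'$ be equations of the two conics. If the first is a parabola, then $f'$ restricts to a polynomial without zeros on $\cc$. So $f'=\lambda f+c$, which proves the first statement.

In the second case we may take $f=xy-1$. Then $f'$ restricts to $cx^m$ with $|m|\leq2$, and we may assume $m\geq0$ by exchanging $x$ and $y$. Thus $f'=\lambda(xy-1)+cx^m$. This polynomial is constant on the line $x=0$, and the constant is nonzero because $f'$ is irreducible. So that line is an asymptote of both curves.
\end{proof}

\begin{theorem}\label{thm:lines}
A line foliation of $\cc^4$ whose values span $\cc^4$ is paraboloidal.
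\end{theorem}

\begin{proof}
Let $\xi$ be such a foliation. Choose affine coordinates $(\tau,w)\in\cc\times\cc^3$ in which $\xi(0,w)=[1:H(w)]$ for small $w$. The lines of the foliation are pairwise disjoint, so $w\mapsto w+\tau H(w)$ is injective for every $\tau$. Its Jacobian determinant $\det(1+\tau\,dH)$ therefore never vanishes, and $dH$ is nilpotent.

We will move the base point and shrink the domain of $H$ several times. To begin with, we may assume that $H$ has constant rank, that its fibers are connected and that its image is a connected submanifold $S\subset\cc^3\subset\pp^3$. By the identity principle, no open piece of $S$ lies in a plane. In particular, the rank is $1$ or $2$.

\smallskip
\noindent\emph{The rank is $2$.} Suppose that it is $1$ and write $H=g\circ t$, where $t$ is a scalar submersion and $g$ parametrizes $S$. Nilpotency gives $dt(g'(t))=0$, so each level set of $t$ contains segments with direction $g'(t)$. Hence, for each $p\in S$, we have $\xi\equiv p$ on an open piece of an affine plane whose direction is the tangent line to $S$ at $p$. Then $\xi\equiv p$ on the whole plane. These planes are pairwise disjoint, so the tangent lines of $S$ meet pairwise. They are coplanar or concurrent, and in both cases $S$ is planar, a contradiction.

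\smallskip
\noindent\emph{The fibers of $H$ lie on conics.} After a linear change of $w=(w',w_3)\in\cc^2\times\cc$, we have $H=(A,g(A))$, where $A$ is a submersion to $\cc^2$ and $S$ is the graph of $g$. The nilpotent map $N:=dH$ has rank $2$, so $\ker N=\operatorname{im}N^2\subset\operatorname{im}N$. Since $\operatorname{im}N$ is tangent to $S$, the function $w_3-\nabla g(A)\cdot w'$ is constant on the fibers of $A$. We write it as $f(A)$. Differentiation gives
\begin{equation}\label{eq:conic}
dw_3-\nabla g(A)\cdot dw'=\nu\cdot dA\,,\qquad\nu:=g''(A)\,w'+\nabla f(A)\,.
\end{equation}
In particular $\nu\neq0$. The left-hand side vanishes on $\operatorname{im}N$, so the form $\nu\cdot dw'$ vanishes on $N(\operatorname{im}N)=\ker N$. Thus the fiber over $p=(a,g(a))$ is an open piece of an irreducible component $C_p$ of a conic
\[w_3=\nabla g(a)\cdot w'+f(a)\,,\qquad\tfrac12\,w'\cdot g''(a)\,w'+\nabla f(a)\cdot w'=\mathrm{const}\,.\]
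After shrinking, $g''$ has constant rank, which is nonzero because $S$ is not planar. We may also assume that the curves $C_p$ are all lines, all hyperbolas (and then $g''$ has rank $2$) or all parabolas.

Let $F_p\subset\cc^4$ be the cylinder over $C_p$ with direction $p$. It lies in an affine hyperplane $\Pi_p$ whose direction is the projective tangent plane $T_p$ of $S$ at $p$. By the identity principle, $\xi\equiv p$ on all of $F_p$. Hence \emph{the surfaces $F_p$ are pairwise disjoint}. Their union contains an open set.

Call a pair $(p,p')$ \emph{general} if $p\notin T_{p'}$ and $p'\notin T_p$. General pairs are dense in $S\times S$. For such a pair, $\Pi_p\cap\Pi_{p'}$ is an affine plane. It cuts $F_p$ and $F_{p'}$ in two disjoint curves, which are affinely equivalent to $C_p$ and $C_{p'}$.

\smallskip
\noindent\emph{The curves $C_p$ are not lines.} Otherwise $F_p$ is a plane, whose direction $R_p$ is a line tangent to $S$ at $p$. The lines $R_p$ meet pairwise and are not coplanar, so they pass through one point. We may assume that this point is not on $S$. Then $S$ is a piece of a cone with rulings $R_p$, and $T_p$ is constant along each ruling.

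If $r\in\cc^2$ is the direction of a ruling in the coordinates $a$, then $g''r=0$. Also $\nu\cdot r=0$, because $r$ is the direction of $C_p$. By~\eqref{eq:conic}, $\nabla f\cdot r=0$. So $\Pi_p$ is a fixed hyperplane $\Pi$ as $p$ moves along a ruling $R$, and the corresponding planes $F_p$ fill an open subset of $\Pi$. It follows that $\xi(\Pi)\subseteq R$. For $p'\in S\setminus R$, the plane $F_{p'}$ must then miss $\Pi$, so $p'$ lies in the direction of $\Pi$. Thus $S$ is planar, a contradiction.

\smallskip
\noindent\emph{The curves $C_p$ are not hyperbolas.} Otherwise, let $A_p^\pm\subset\Pi_p$ be the cylinders with direction $p$ over the two asymptotes of $C_p$. After shrinking, these planes depend holomorphically on $p$. Their directions $R^\pm_p$ are lines tangent to $S$ at $p$. The lines $R_p^+$ do not all meet pairwise, for $S$ would then be planar or a cone, while $g''$ has rank $2$. So $R_p^+$ and $R_{p'}^+$ are skew for $(p,p')$ in a dense open set, and likewise for $R^-$.

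By Lemma~\ref{lem:conics}, for a dense set of pairs, either $A_p^+$ and $A_{p'}^-$ share a line or $A_p^-$ and $A_{p'}^+$ do. For the closures of these planes in $\pp^4$, both conditions are analytic in $(p,p')$. So one of them holds identically. Exchanging $p$ and $p'$ if necessary, we find that the closures of $A_p^+$ and $A_{p'}^-$ share a line for all $p,p'$.

Choose $p_1,p_2,p_3$ such that the lines $R^+_{p_j}$ are pairwise skew. They lie on a smooth quadric, defined by a nondegenerate symmetric bilinear form $\Phi$. Every $R_p^-$ meets all three lines, so it lies on this quadric, and hence so does $S$. The closures of $A^+_{p_1}$ and $A^+_{p_2}$ meet in a single point, which lies in $\cc^4$ and which we take as the origin. They cut the closure of $A_p^-$ in two lines. These two lines intersect, whence $0\in A_p^-\subset\Pi_p$.

Thus $\Pi_p=\{\eta\,|\,\Phi(\eta,p)=0\}$. So $\Phi(\eta,\xi(\eta))=0$ on an open set, and therefore on $\cc^4$. Setting $\eta=sv$ and letting $s\to0$, we get $\Phi(v,\xi(0))=0$ for all $v$. This contradicts the nondegeneracy of $\Phi$.

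\smallskip
\noindent\emph{The case of parabolas.} Let $R_p$ be the line spanned by $p$ and by the point at infinity of $C_p$. It is tangent to $S$ at $p$. By Lemma~\ref{lem:conics}, $R_p$ meets $R_{p'}$ for general pairs, hence for all pairs. As before, $S$ is a piece of a cone with rulings $R_p$, over a curve $\Gamma\subset\pp^2$ that is not a line. Choose affine coordinates $(y,z)\in\cc^3\times\cc$ in which the vertex is the direction of the $z$-axis, and let $\hat p\in\Gamma$ be the projection of $p$.

Then $\Pi_p=\pi_p\times\cc$, where $\pi_p\subset\cc^3$ is an affine plane whose direction is the tangent line to $\Gamma$ at $\hat p$. Moreover, $F_p$ is the graph $z=\varphi_p(y)$ of a polynomial $\varphi_p$ on $\pi_p$, whose quadratic part is nonzero and vanishes on $\hat p$. If $\pi_p\cap\pi_{p'}$ is a line, then $\varphi_p-\varphi_{p'}$ has no zeros on it and so is constant on it.

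Choose $p_1,p_2,p_3$ such that the planes $\pi_{p_j}$ meet in a single point. We may take them to be the coordinate planes. The polynomials $\varphi_{p_j}-\varphi_{p_j}(0)$ agree on the coordinate axes, so they are the restrictions of one polynomial $\varphi$ on $\cc^3$ of degree at most $2$. For $p$ in a dense open subset of $S$, to which we now restrict, the three lines $\pi_p\cap\pi_{p_j}$ are pairwise nonparallel. The polynomial $\varphi_p-\varphi$ is constant on each of them, and the three constants agree. Since its degree is at most $2$, it equals a constant $c(p)$ on all of $\pi_p$.

Absorbing the affine part of $\varphi$ into $z$, we have $\varphi(y)=h(y,y)$ for a symmetric bilinear form $h$. With $u:=z-h(y,y)$,
\[F_p=\{(y,z)\,|\,y\in\pi_p,\ u=c(p)\}\,.\]
The form $h$ is nonzero and $h(\hat p,\hat p)=0$ for all $p$. Since $\Gamma$ is not a line, $h$ is nondegenerate and $\Gamma$ is a piece of the conic $h=0$.

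Write $\xi=[\gamma:\beta]$ with $\gamma\in\cc^3$. The equalities $h(\gamma,\gamma)=0$ and $\beta=2h(\gamma,y)$ hold on an open set, hence on $\cc^4$. So $\gamma$ never vanishes and $[\gamma]$ is a nonconstant holomorphic map from $\cc^4$ to the conic. If $c(p)=c(p')$ with $p\neq p'$, then $\pi_p$ and $\pi_{p'}$ are disjoint, hence parallel, and $\hat p=\hat p'$. Thus $d[\gamma]\wedge du=0$ on an open set, and so everywhere. The level sets of $u$ are connected, so $[\gamma]$ is a holomorphic function of $u\in\cc$. Lifting it to $\cc^3\setminus\{0\}$ gives~\eqref{eq:paraboloid}.
\end{proof}


\section{The classification}\label{sec:classification}

We now treat the two alternatives of Lemma~\ref{lem:triality} in turn. The first one requires a lemma in dimension six, which follows from~\cite{bsv} in the case of finite energy.

\begin{lemma}\label{lem:six}
Let $\J$ be an OCS on $\rr^6$. There is a nonzero vector $\kappa\in\cc^6$ such that $\kappa\in P(x)$ for all $x$ and $P(x)$ is a holomorphic function of $\langle\kappa,x\rangle$.
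\end{lemma}

\begin{proof}
We may assume that $P$ is nonconstant. By Lemma~\ref{lem:degree} with $\Lambda=\{\infty\}$, the map $e$ is a biholomorphism over $V$. So $P$ extends to a holomorphic map on $V$, constant on the leaves.

Choose coordinates $(z,y)\in\cc^3\times\cc^3$ on $V$ in which the quadratic form is $z\cdot y$ and $\{z=0\}$ is a leaf. The nearby leaves are given by $z=w+\mu(w)\times y$ with $\mu$ holomorphic. They are disjoint, so $w\mapsto w+\mu(w)\times y$ is injective for all $y$. If $M$ is the Jacobian matrix of $\mu$, it follows that $v\mapsto(Mv)\times y$ is nilpotent for all $y$. Its trace vanishes, so $M$ is symmetric. The trace of its adjugate is $y\cdot\adj(M)y$ and also vanishes. Since $\adj(M)$ is symmetric, $\adj(M)=0$ and $M$ has rank at most $1$.

Near a point where $M\neq0$, write $\mu=g\circ t$, where $t$ is a scalar submersion and $g$ is an embedding. Symmetry says that $\nabla t$ is proportional to $g'(t)$. So the level sets of $t$ are pieces of planes. Adding the directions of the leaves, we see that $P$ takes each value in a one-parameter family on an open piece of an affine hyperplane of $V$, hence on the whole hyperplane. These hyperplanes are disjoint, so they all have the same direction $\kappa^\perp$. By the identity principle, $P$ is a function of $\langle\kappa,\cdot\rangle$ on $V$ and $P\subset\kappa^\perp$ everywhere. The last inclusion means $\kappa\in P$.
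\end{proof}

In the next two propositions, $\Lambda\subset S^8$ is thin, $\infty\in\Lambda$ and $\J$ is an OCS on $\OO=S^8\setminus\Lambda$.

\begin{proposition}\label{prop:warped}
If the spaces $P(x)$ contain a common nonzero vector, then $\J$ is the restriction of a warped structure.
\end{proposition}

\begin{proof}
The real and imaginary parts of the common vector span an invariant plane on which $\J$ is constant. Thus $\rr^8=\rr^6\times\cc$ and $\J=\J'\oplus i$. Let $P'(x',t)\in Z_3$ correspond to $\J'$. By~\eqref{eq:integrability}, $P'$ is holomorphic in $t$ and defines an OCS on each slice $t=\mathrm{const}$. Since $\HH^2(\Lambda)=0$, for almost every $t$ the whole slice lies in $\OO$, and Lemma~\ref{lem:six} provides a vector $\kappa_t$.

Let $D(x',t)$ denote the linear map $v\mapsto\partial_vP'(x',t)$ on $\cc^6$. We claim that there is a holomorphic map $\kappa:\cc\to\cc^6\setminus\{0\}$ such that, throughout $\OO$,
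\begin{equation}\label{eq:kappa}
\kappa(t)\in P'(x',t)\,,\qquad D(x',t)=0\ \text{ on }\kappa(t)^\perp\,.
\end{equation}
Each slice meets $\OO$ in a nonempty connected set. So, if $D\equiv0$, then $P'$ is an entire function of $t$ alone, and any nowhere vanishing holomorphic section of it will do.

If $D\not\equiv0$, then $D$ is nonzero on a dense open set, by real analyticity. Given $t_0$, we can find a small disc $\Delta\ni t_0$ and a point $x'$ such that $\{x'\}\times\Delta\subset\OO$ and $D(x',\cdot)\not\equiv0$ on $\Delta$. In a chart of $Z_3$, some row of $D(x',t)$ is a nonzero holomorphic function of $t\in\Delta$. After removing its zeros, it defines a holomorphic map $\Delta\to\pp^5$ that equals $[\kappa_t]$ for almost all $t$. These local maps glue to a map $\cc\to\pp^5$, which we lift to $\kappa$. Then~\eqref{eq:kappa} holds for almost all $t$, and by continuity for all $t$.

By~\eqref{eq:kappa}, $(t,s):=(t,\langle\kappa(t),x'\rangle)$ is a holomorphic submersion $(\OO,\J)\to\cc^2$, and $P'$ is locally constant on its fibers. Each fiber is a real affine $4$-space minus $\Lambda$, so it is nonempty and connected. Thus $P'=G(t,s)$ for a holomorphic map $G:\cc^2\to Z_3$.
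\end{proof}

\begin{proposition}\label{prop:lines}
Suppose that $L_x\cap L_y=\emptyset$ for a dense set of pairs $(x,y)\in\OO\times\OO$, and that all the spaces $P(x)$ meet a fixed maximal isotropic subspace $B$ in dimension $3$. Then $\J$ is the restriction of $\J^\xi$ for a line foliation $\xi$ of $\cc^4$.
\end{proposition}

\begin{proof}
Identify $\rr^8$ with $\cc^4$ by the constant OCS corresponding to $B$. In the coordinates $(\eta,\theta)$ of Section~\ref{sec:families}, we have $B=\{\eta=0\}$. Each $P(x)\cap B$ has the form $\{\theta\cdot\xi=0\}$, and isotropy forces $P(x)$ to have the form~\eqref{eq:Pxi}. This defines a real analytic map $\xi:\OO\to\pp^3$.

The leaf $L_x$ is the product of the line $\lambda_x:=x+\cc\,\xi(x)$ and of an affine hyperplane with equation $\theta\cdot\xi(x)=\mathrm{const}$. Therefore:
\begin{equation}\label{eq:meet}
\text{if the lines $\lambda_x$ and $\lambda_y$ are distinct and meet, then $L_x\cap L_y\neq\emptyset$.}
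\end{equation}
By our hypothesis, $\xi$ cannot be \emph{radial}, that is, of the form $[\eta-k]$, on any open set.

\smallskip
\noindent\emph{The Jacobian of $e$.} Fix $x_0\in\OO$. Choose unitary affine coordinates with $x_0=0$ and $\xi(x_0)=[1:0:0:0]$, and write $\eta=(\eta_1,\eta')$, $\theta=(\theta_1,\theta')$, $\xi=[1:\mu]$. The leaves near $L_{x_0}$ have equations
\[\eta'=w+\eta_1\mu\,,\qquad\theta_1=c-\mu\cdot\theta'\,,\]
where $w,c,\mu$ are holomorphic on $X$. As functions of the real point of the leaf, $w=\eta'-\eta_1\mu$ and $c=\bar\eta_1+\mu\cdot\bar\eta'$. So $dw=d\eta'$ and $dc=d\bar\eta_1$ at $x_0$. Hence $(w,c)$ are holomorphic coordinates on $X$ and
\[\bar\partial\mu=\mu_c\,d\bar\eta_1\quad\text{at }x_0\,,\]
where $\mu_c=\partial\mu/\partial c$ and $\bar\partial$ refers to the constant structure of $\cc^4$.

In the coordinates $(w,c,\eta_1,\theta')$ of $Y$, the Jacobian determinant of $e$ along $L_{x_0}$ is a polynomial in $(\eta_1,\theta')$. Up to a fixed sign, it equals $1-\mu_c\cdot\theta'$ for $\eta_1=0$. Its divisor is given by Corollary~\ref{cor:critical}. The light cone of a point $k=(k^1,k')\in\cc^4$ cuts $L_{x_0}$ in the hyperplane $|k|^2-\overline{k^1}\,\eta_1-k'\cdot\theta'=0$. Therefore
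\begin{equation}\label{eq:jacobian}
1-\mu_c\cdot\theta'=\prod_{k_j\neq\infty}\Big(1-\frac{k_j'\cdot\theta'}{|k_j|^2}\Big)^{m_j}\,.
\end{equation}
Here $k_j'=0$ exactly when $k_j\in\lambda_{x_0}$. Since $\xi$ is not radial on any open set, we can choose $x_0$ so that no $k'_j$ vanishes. Comparing degrees, we see that the product in~\eqref{eq:jacobian} is either empty or has a single factor, of multiplicity $1$.

\smallskip
\noindent\emph{The product is empty.} Suppose that it has one factor, corresponding to $k$. Then $\mu_c=k'/|k|^2$ for every choice of $x_0$. Moving the origin to $k$, we can restate this as
\begin{equation}\label{eq:dbar}
\bar\partial\xi\equiv-\frac{\xi\cdot d\bar\eta}{|\eta|^2}\,\eta\pmod\xi
\end{equation}
on $\OO$, for any local lift of $\xi$. Consider the map
\[\zeta:=[\,\bar\eta\cdot\xi:\xi\wedge\eta\,]\ :\ \OO\to\pp(\cc\oplus\textstyle\bigwedge^2\cc^4)\,,\]
which is well defined because $0\notin\OO$. By~\eqref{eq:dbar}, $\bar\partial$ multiplies both components by the same $1$-form. So $\zeta$ is holomorphic for the constant structure.

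By~\eqref{eq:integrability}, $\sum_j\xi_j\,\partial\xi/\partial\eta_j$ is a multiple of $\xi$, whence $\sum_j\xi_j\,\partial\zeta/\partial\eta_j=0$. Applying $\bar\partial$ to this equality and using~\eqref{eq:dbar}, we get $\sum_j\eta_j\,\partial\zeta/\partial\eta_j=0$. By the identity principle, $\zeta(s\eta)=\zeta(\eta)$ on the connected set of pairs $(s,\eta)$ with $s\neq0$ and $\eta,s\eta\in\OO$. Every complex line through $0$ meets $\OO$, so $\zeta$ descends to a holomorphic map defined on all of $\pp^3$.

This map has rank at most $2$, because $d\zeta$ annihilates $\xi$ and $\eta$, which are independent on a dense set. A holomorphic map from $\pp^3$ to a projective space is finite or constant, so $\zeta$ is a constant $[c_0:\beta]$. Then $\beta\wedge\eta=0$ for all $\eta\in\OO$. Hence $\beta=0$ and $\xi$ is radial, a contradiction.

\smallskip
\noindent\emph{Extension across $\Lambda$.} Now~\eqref{eq:jacobian} gives $\mu_c=0$ for every $x_0$, so $\xi$ is holomorphic for the constant structure. By Corollary~\ref{cor:critical}, the affine leaves are pairwise disjoint. By~\eqref{eq:meet}, any two of the lines $\lambda_x$ are equal or disjoint. In particular, $\xi$ is constant on $\lambda_x\cap\OO$.

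Let $\eta_0\in\Lambda\cap\cc^4$. Choose points $\eta_m\to\eta_0$ in $\OO$ such that unit vectors $\xi_m$ spanning $\xi(\eta_m)$ converge to a vector $p$. Some point $x=\eta_0+sp$ lies in $\OO$. Then $\xi(x)=\lim\xi(\eta_m+s\xi_m)=[p]$, so $\eta_0\in\lambda_x$. Thus the lines $\lambda_x$ partition $\cc^4$, and their directions extend $\xi$ to $\cc^4$.

In the coordinates centered at $x_0$ used above, $(\eta_1,w)\mapsto(\eta_1,w+\eta_1\mu(0,w))$ is holomorphic and injective for $\eta_1\in\cc$ and small $w$. It is therefore a biholomorphism onto a neighborhood of $\lambda_{x_0}$. So the extension is holomorphic, and it is a line foliation.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset S^8$ be a thin set and let $\J$ be an OCS on $S^8\setminus\Lambda$. There is a point $\infty\in\Lambda$ such that $\J$ extends to an OCS on $S^8\setminus\{\infty\}=\rr^8$. The extension is either warped or paraboloidal, and not both. In particular, the OCSs on $\rr^8$ are exactly the warped structures and the paraboloidal structures.
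\end{theorem}

\begin{proof}
Take as $\infty$ the point $k$ given by part {\it 3} of Corollary~\ref{cor:critical}. Then $L_x\cap L_y=\emptyset$ for a dense set of pairs. For such pairs $P(x)+P(y)\neq V$, that is, $P(x)\cap P(y)\neq\{0\}$. By continuity, this holds for all pairs, and Lemma~\ref{lem:triality} applies.

If the spaces $P(x)$ have a common nonzero vector, then $\J$ extends to a warped structure by Proposition~\ref{prop:warped}. Otherwise, Proposition~\ref{prop:lines} extends $\J$ to $\J^\xi$ for a line foliation $\xi$. The values of $\xi$ span $\cc^4$: if $\theta_0\cdot\xi\equiv0$ with $\theta_0\neq0$, then $(0,\theta_0)$ would be a common vector by~\eqref{eq:Pxi}. So $\xi$ is paraboloidal by Theorem~\ref{thm:lines}.

The two cases exclude each other by Proposition~\ref{prop:irreducible}. Both families consist of OCSs on $\rr^8$, as we saw in Section~\ref{sec:families}.
\end{proof}

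\begin{remark}
The sphere $S^8$ has no almost-complex structure, so the point $\infty$ is unique. Hence a conformal equivalence between two OCSs on $\rr^8$ is a similarity, and no paraboloidal structure is conformally equivalent to a warped one.
\end{remark}

The exponent $2$ in Definition~\ref{def:thin} cannot be increased, as the next example shows. We do not know whether the condition $\HH^2(\Lambda)=0$ alone suffices. The rest of the definition was used only in Theorem~\ref{thm:degreeone}.

\begin{example}
On $\cc^3\setminus\{0\}$, the structure $i(1-2\pr_\eta)$ satisfies~\eqref{eq:integrability}. Its direct sum with $i$ is an OCS on $(\cc^3\setminus\{0\})\times\cc$ that extends continuously to no point of $\{0\}\times\cc$. The singular set in $S^8$ is a round $2$-sphere, which has finite $\HH^2$ measure and trivial $\check H^1$.
\end{example}


\section{Consequences}\label{sec:consequences}

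We first return to the octonions $\oo=\rr^8$. The structures constructed in~\cite{gps} are push-forwards of the orthogonal almost-complex structure $\mathbb J$ on $\oo\setminus\rr$ given at $x$ by left multiplication by $\operatorname{Im}(x)/|\operatorname{Im}(x)|$. Its quaternionic counterpart is integrable and underlies the examples of~\cite{sv,gss}. In dimension eight, no deformation of $\mathbb J$ can play this role.

\begin{corollary}
Every OCS on the complement of a line, a circle or a parabola in $\rr^8$ extends to $S^8$ minus one point. The structure $\mathbb J$ is not homotopic, through almost-complex structures on $\oo\setminus\rr$, to any OCS.
\end{corollary}

\begin{proof}
The first statement is a case of Theorem~\ref{thm:main}. It implies that every OCS on $\oo\setminus\rr$ has vanishing Chern classes. Along the sphere $S^6$ of imaginary units, $\mathbb J$ splits the tangent bundle of $\oo$ into $TS^6$ and a trivial complex line bundle. So $c_3(\mathbb J)$ evaluates to $\pm\chi(S^6)=\pm2$ on this sphere.
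\end{proof}

Finally, we determine the dimensions in which orthogonality fixes the complex manifold.

\begin{theorem}
If $n\leq4$, then $(\rr^{2n},\J)$ is biholomorphic to $\cc^n$ for every OCS $\J$. If $n\geq5$, then $\rr^{2n}$ carries infinitely many OCSs with rational coefficients that are not Stein and are pairwise not biholomorphic.
\end{theorem}

\begin{proof}
For $n=4$, combine Theorem~\ref{thm:main} with Proposition~\ref{prop:biholomorphic}. For $n=3$, Lemma~\ref{lem:six} and the proof of that proposition show that $(\rr^6,\J)$ is a holomorphic affine bundle over $\cc$, hence biholomorphic to $\cc^3$. For $n\leq2$, every OCS is constant, by~\cite{wood} when $n=2$.

Now let $n=5$. Let $f$ be a polynomial of degree $r\geq1$ with simple nonzero roots, and set
\[\delta:=\eta_1\eta_4-\eta_2\eta_3\,,\qquad\xi:=(0,\ \eta_1,\ 0,\ \eta_3,\ f(\delta))\,.\]
For $f(\delta)=1+\delta$, this vector field generates the action studied in~\cite{winkelmann}. The field $\xi$ never vanishes, and the functions
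\[a:=\eta_1\,,\quad a':=\eta_3\,,\quad\delta\,,\quad m:=\eta_1\eta_5-f(\delta)\eta_2\,,\quad m':=\eta_3\eta_5-f(\delta)\eta_4\]
are constant on the lines $\eta+\cc\,\xi(\eta)$. So $\xi$ is a line foliation of $\cc^5$. The five functions map $\cc^5$ to the smooth affine hypersurface
\[A:=\{a'm-am'=\delta f(\delta)\}\subset\cc^5\,.\]
The image misses the union $E$ of the $r$ disjoint planes $a=a'=f(\delta)=0$.

The fiber over each point of $A\setminus E$ is exactly one line of the foliation. Indeed, if $a\neq0$, then each line in the fiber has a unique point with $\eta_2=0$, and the equations have the unique solution $\eta_4=\delta/a$, $\eta_5=m/a$. If $a'\neq0$, we normalize $\eta_4=0$ and find $\eta_2=-\delta/a'$, $\eta_5=m'/a'$. If $f(\delta)\neq0$, we normalize $\eta_5=0$ and find $\eta_2=-m/f(\delta)$, $\eta_4=-m'/f(\delta)$. Adjoining the function $\bar\eta\cdot\xi$, as in Proposition~\ref{prop:biholomorphic}, we obtain a biholomorphism
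\[(\rr^{10},\J^\xi)\simeq(A\setminus E)\times\cc\,.\]
Taking the direct sum with a constant structure, we get for each $n\geq5$ an OCS on $\rr^{2n}$ biholomorphic to $(A\setminus E)\times\cc^{n-4}$.

The set $E$ has codimension $2$ in $A$, so holomorphic functions extend across $E\times\cc^{n-4}$ and the manifold is not Stein. For the same reason, a biholomorphism between two of these manifolds extends to the corresponding affine varieties $A\times\cc^{n-4}$, and so does its inverse. It therefore preserves the number $r$ of connected components of $E\times\cc^{n-4}$.
\end{proof}


\end{document}
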